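# FORMAL RATIONAL FUNCTIONS ALONG THE DIAGONAL

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Throughout, $k$ is an algebraically closed field, with no restriction on the characteristic. Varieties are reduced schemes of finite type over $k$, possibly reducible. Points are closed points, and $\dim\emptyset=-1$. Given $n\ge 1$ and positive integers $e=(e_0,\dots,e_n)$, we write $\mathbb P^n(e)$ for the weighted projective space with these weights, and $\Delta$ for the diagonal of its square.

If $Y$ is closed in a variety $X$, then $K(X)$ denotes the ring of rational functions on $X$, and $K(\hat X_{/Y})$ the ring of formal rational functions along $Y$. The latter depends only on the set underlying $Y$. One calls $Y$ $\mathbf G_3$ in $X$ when $K(X)\to K(\hat X_{/Y})$ is bijective. A scheme is called *$d$-connected* when all its irreducible components have dimension $>d$ and it remains connected after the removal of any closed subset of dimension $<d$.

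Our purpose is to give a short elementary proof of the following theorem.

**Theorem (0.1)** (Bădescu [1]). *Let $X$ be a $d$-connected variety with $d\ge n$, let $f:X\to\mathbb P^n(e)\times\mathbb P^n(e)$ be finite, and put $Y=f^{-1}(\Delta)$. Then $Y$ is $(d-n)$-connected, and $Y\setminus W$ is $\mathbf G_3$ in $X\setminus W$ whenever $W\subset Y$ is closed and $\dim W<d-n$.*

For ordinary projective space the first assertion is the connectedness theorem of Fulton and Hansen [8]. The proof in [1] rests on three substantial results:

- Grothendieck's connectedness theorem;
- Faltings' theorem [6] on formal rational functions along linear sections;
- the Hironaka–Matsumura formula [12] for proper morphisms, which depends on Grothendieck's existence theorem.

Bonacini, Del Padrone and Nesci [2] later found two geometric proofs of Faltings' theorem in the case $W=\emptyset$. This is the closest simplification I know. Their proofs still use the first and third results, together with the theorem of [12] that connected subvarieties of positive dimension are $\mathbf G_3$ in projective space. For connectedness alone, in the unweighted case, there is also a proof by the Hodge index theorem and alterations [13].

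The proof below assumes none of these results. It needs only textbook facts on dimension, graded rings and completions, and it obtains connectedness as a consequence of the $\mathbf G_3$ property. An extended Rees algebra replaces $Y$ by a hypersurface, in which the locus over $W$ has codimension at least two. Noether normalization replaces this hypersurface by a hyperplane. Along the hyperplane, a count of dimensions shows that every formal rational function $\xi$ satisfies a linear equation $a+b\xi=0$.

Each of these devices has a history. Passing to the equations $x_i=y_i$ on a cone is Deligne's idea (see [9]), adapted to weights in [1]. The Rees algebra is the deformation to the normal cone ([7], Chapter 5); its relation to connectedness goes back at least to Brodmann's work on blowing-up [4]. Counting sections by order of vanishing is a classical way to prove algebraicity, used for formal schemes by Hartshorne [10] and Bost [3]. Statements (2.1) and (2.2) are variants of results of [12], proved here directly. What I offer is the combination of these devices. I quote [6] through [1] and [2], and have not compared my argument with Faltings' local one.

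## 1. Background material

**(1.1)** Besides elementary dimension theory we use the following facts ([14], §8, and [5], §1.5).

(a) The completion $\hat B$ of a noetherian ring $B$ along an ideal $J$ is noetherian and flat over $B$, and its maximal ideals contain $J\hat B$. A finite $B$-module is completed by tensoring with $\hat B$.

(b) (Krull) Each element of $\bigcap_l J^l$ is killed by an element of $1+J$. Hence $\bigcap_l J^l=0$ if $\mathfrak p+J\ne B$ for every associated prime $\mathfrak p$ of $B$.

(c) Associated primes of a noetherian graded or bigraded ring are homogeneous. If an ideal generated by homogeneous elements of positive degree lies in none of finitely many primes, then one of its homogeneous elements lies in none of them.

(d) (Noether) Let $R=k\oplus R_1\oplus\cdots$ be a finitely generated graded algebra of dimension $r$. If $r$ homogeneous elements of positive degree vanish simultaneously only at the vertex of $\operatorname{Spec}R$, they generate a polynomial ring over which $R$ is finite.

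Write $Q(B)$ for the total ring of fractions of $B$. By definition, $K(\hat X_{/Y})$ is the ring of global sections of the sheaf associated with $U\mapsto Q(\mathcal O(U))$, where $U$ runs over the affine open subsets of $\hat X_{/Y}$. The next lemma is well known ([12], (1.1)).

**Lemma (1.2).** *If $X=\operatorname{Spec}B$ and $\hat B$ is the completion of $B$ along $Y$, then $K(\hat X_{/Y})=Q(\hat B)$.*

*Proof.* A fraction which vanishes locally has zero numerator, so $Q(\hat B)\subset K(\hat X_{/Y})$. Let $\xi\in K(\hat X_{/Y})$ be given locally by fractions $p_i/q_i$. The ideal sheaf $\{g\in\mathcal O: g\xi\in\mathcal O\}$ is locally the kernel of $p_i:\mathcal O\to\mathcal O/q_i\mathcal O$. It is therefore coherent, and is generated by an ideal $\mathfrak d\subset\hat B$ ([11], II, 9.7 and 9.9). An element of $\hat B$ which kills $\mathfrak d$ kills every $q_i$, hence is zero. Thus $\mathfrak d$ contains a non-zero-divisor $q$, and $q\xi\in\hat B$. Q.E.D.

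**Lemma (1.3).** *Let $B\subset C$ be finitely generated $k$-domains with fraction fields $K\subset K'$. Let $\hat B$, $\hat C$ be their completions along ideals $J$, $J'$ such that $J\subset\sqrt{J'}$, and put $\Lambda=\hat B\otimes_BC$.*

(a) *Non-zero-divisors of $\hat B$ remain so in $\hat C$. Hence there is a natural map $Q(\hat B)\to Q(\hat C)$.*

(b) *Suppose that $\bigcap_l J'^{\,l}\Lambda=0$. If the image of $\xi\in Q(\hat B)$ in $Q(\hat C)$ comes from $K'$, then $\xi$ comes from $K$.*

*Proof.* The ring $\Lambda$ is noetherian, and $\Lambda/J'^{\,l}\Lambda=C/J'^{\,l}$ because a power of $J$ kills $C/J'^{\,l}$. So $\hat C$ is the $J'$-adic completion of $\Lambda$, and is flat over it. Moreover $\Lambda$ embeds in $\hat B\otimes_BK'$, which is free over the localization $\hat B\otimes_BK$ of $\hat B$. This gives (a).

In (b) the map $\Lambda\to\hat C$ is injective. Write $\xi=p/q$, and write its image as $a/b$ with $a,b\in C$, $b\neq0$. Then $p\otimes b=q\otimes a$ in $\Lambda$. Choose a $K$-linear map $\lambda:K'\to K$ with $\lambda(b)=1$. Applying $\mathrm{id}\otimes\lambda$ gives $p=q\lambda(a)$ in $\hat B\otimes_BK$, so $\xi=\lambda(a)$. Q.E.D.

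## 2. Proof of theorem (0.1)

We begin with a hyperplane. Let $P=k[h_1,\dots,h_s]$ be a polynomial ring with $s\ge2$, let $F$ be its fraction field, and put $\mathbb P^s=\operatorname{Proj}P[\tau]$ and $h_0=h_1h_2$. For $i=0,1,2$ let $S_i=P[\tau]_{(h_i)}$ be the ring of the chart $h_i\ne0$. Its completion along $\tau=0$ is
$$\hat S_i=\Big\{\sum_{j\ge0}a_j\tau^j\ :\ a_j\in P[1/h_i]\text{ homogeneous of degree }-j\Big\},$$
a subring of the field $F((\tau))$.

**Proposition (2.1).** *In $F((\tau))$ one has $Q(\hat S_1)\cap Q(\hat S_2)=K(\mathbb P^s)$.*

*Proof.* Let $\xi$ belong to the intersection. Replacing $\xi$ by $1/\xi$ if necessary, assume $\xi\in F[[\tau]]$. The coefficient of $\tau^j$ in $\xi$ is homogeneous of degree $-j$. For $i=1,2$ choose $0\ne q_i\in\hat S_i$ with $q_i\xi\in\hat S_i$. The lowest non-zero coefficient of $q_i$ is a form $c_i\in P$ divided by a power of $h_i$. Put $c=c_1c_2$ and $\delta=\deg c$.

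Consider the $k$-vector space
$$V_\nu=\{a+b\xi\ :\ a,b\in P[\tau]\text{ forms of degree }\nu\}.$$
Let $\ell\tau^j$ be the lowest term of a non-zero $\eta\in V_\nu$. The series $q_i\eta$ has coefficients in $P[1/h_i]$, so $c_i\ell\in P[1/h_i]$. Hence
$$c\ell\in P[1/h_1]\cap P[1/h_2]=P.$$
Comparing degrees, we get $\ell\in c^{-1}P_{\nu+\delta-j}$, and in particular $j\le\nu+\delta$. Filtering $V_\nu$ by the order in $\tau$, we obtain
$$\dim V_\nu\le\sum_{j=0}^{\nu+\delta}\dim P_{\nu+\delta-j}=\binom{\nu+\delta+s}{s}.$$
For large $\nu$ this is less than $2\binom{\nu+s}{s}$, the dimension of the space of pairs $(a,b)$. So $a+b\xi=0$ for some non-zero pair, and $\xi=-a/b\in K(\mathbb P^s)$. The opposite inclusion is clear. Q.E.D.

**Corollary (2.2).** *Let $R$ be a graded domain, finite over the subring $P[\tau]$, whose variables are homogeneous of the same positive degree in $R$. Put $C_i=R_{(h_i)}$ for $i=0,1,2$, let $K'$ be their common fraction field, and let $\hat C_i$ be the completion along $\tau=0$. If $\zeta_1\in Q(\hat C_1)$ and $\zeta_2\in Q(\hat C_2)$ have the same image in $Q(\hat C_0)$, then $\zeta_1\in K'$.*

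*Proof.* Since $C_i$ is finite over $S_i$, we have $\hat C_i=\hat S_i\otimes_{S_i}C_i$. By (1.3)(a), the non-zero elements of $\hat S_i$ are non-zero-divisors in this ring. Inverting them produces an artinian ring, which must therefore be the total ring of fractions:
$$Q(\hat C_i)=Q(\hat S_i)\otimes_{K(\mathbb P^s)}K'.$$
Expand $\zeta_1$ and $\zeta_2$ in a basis of $K'$ over $K(\mathbb P^s)$. Their coordinates agree in $Q(\hat S_0)\subset F((\tau))$, so they lie in $K(\mathbb P^s)$ by (2.1). Q.E.D.

**(2.3)** Until the end of (2.6), $X$ is an irreducible variety of dimension $m\ge n$, the morphism $f:X\to\mathbb P^n(e)\times\mathbb P^n(e)$ is finite, and $Y=f^{-1}(\Delta)$. We first construct the double cone over $X$.

Give $T=k[x_0,\dots,x_n,y_0,\dots,y_n]$ the bigrading $\deg x_i=(e_i,0)$, $\deg y_i=(0,e_i)$. Choose $N>0$ so that $T'=\bigoplus_jT_{(jN,jN)}$ is generated by $T_{(N,N)}$. Then $\operatorname{Proj}T'=\mathbb P^n(e)\times\mathbb P^n(e)$, and $X=\operatorname{Proj}\Gamma$, where
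$$\Gamma=\bigoplus_{j\ge0}H^0(X,f^*\mathcal O(jN,jN))$$
is a domain, finite over $T'$. In the bigraded ring $\Gamma\otimes_{T'}T$, the pieces of bidegrees $(jN,jN)$ make up the subring $\Gamma$. Divide by a minimal prime meeting $\Gamma$ only in $0$. We get a bigraded domain $A$, finite over $T$, with
$$\bigoplus_jA_{(jN,jN)}=\Gamma .$$

The torus $G=\mathbb G_m^2$ acts on $Z=\operatorname{Spec}A$, and the map $(x,y):Z\to\mathbb A^{2n+2}$ is finite and equivariant. The only point over the origin is the vertex $o$. The open set $Z^\circ=Z\setminus V(\Gamma_+)$ is given by $x\ne0$ and $y\ne0$. The inclusion $\Gamma\subset A$ defines a $G$-invariant morphism
$$\rho:Z^\circ\to X,\qquad f\circ\rho=([x],[y]).$$
For non-zero homogeneous $h\in\Gamma_+$, the inverse image of the chart $X_h=\operatorname{Spec}\Gamma_{(h)}$ is $\operatorname{Spec}A[1/h]$. The ring $\Gamma_{(h)}$ is the piece of bidegree $(0,0)$ of $A[1/h]$, hence a direct summand, so $\rho$ is surjective. As the orbits in $Z^\circ$ have dimension two,
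$$s:=\dim Z\ge m+2 .$$

Let $E\subset Z$ be the closed set $x=y$, and put $E^\circ=E\setminus\{o\}\subset Z^\circ$. The points of $\mathbb P^n(e)$ are the $\mathbb G_m$-orbits in $\mathbb A^{n+1}\setminus\{0\}$. Together with the finiteness of $(x,y)$, this gives:

**(2.3.1)** *Every $G$-orbit in $\rho^{-1}(Y)$ meets $E$. The morphism $\rho$ maps $E^\circ$ onto $Y$, with fibres of dimension at most one.*

**Lemma (2.4).** *$Y$ is non-empty, and all its irreducible components have dimension $\ge m-n$.*

*Proof.* The set $E$ contains $o$ and is cut out by $n+1$ equations. Its components therefore have dimension $\ge s-n-1\ge m-n+1\geq 1$. Now apply (2.3.1). Q.E.D.

**Proposition (2.5).** *If $W\subset Y$ is closed and $\dim W\le m-n-2$, then $Y\setminus W$ is $\mathbf G_3$ in $X\setminus W$. In particular, $Y\setminus W$ is connected.*

*Proof.* Put $z_i=(x_i-y_i)^2$ and $I=(z_0,\dots,z_n)\subset A$. Form the extended Rees algebra
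$$R=A[t,\,z_0/t,\dots,z_n/t]=\bigoplus_{l\in\mathbb Z}I^lt^{-l}\subset A[t,t^{-1}],$$
where $I^l=A$ for $l\le0$. Grade it by the total degree on $A$ and by $\deg t=1$. The squares ensure that $\deg(z_i/t)=2e_i-1>0$. So $R$ is a positively graded domain of dimension $s+1$, with $R_0=k$. The hypersurface $D=V(t)\subset\operatorname{Spec}R$ has pure dimension $s$, and the functions $z_i/t$ identify it with a closed subset of $E\times\mathbb A^{n+1}$.

Let $\mathfrak a\subset\Gamma_+$ be the homogeneous ideal of $W$, with $\mathfrak a=\Gamma_+$ if $W=\emptyset$. Its zero set in $E$ is $\{o\}\cup(E^\circ\cap\rho^{-1}(W))$, which has dimension $\le\dim W+1$ by (2.3.1). Hence
$$\dim\big(D\cap V(\mathfrak a)\big)\le(\dim W+1)+(n+1)\le m\le s-2. \tag{2.5.1}$$

By (2.4), $Y\setminus W$ is non-empty. Fix points $u,v$ in it. By (2.5.1) and (1.1)(c) we can choose successively:

- a homogeneous $h_1\in\mathfrak a$ vanishing neither at $u$, nor at $v$, nor on any component of $D$;
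- a homogeneous $h_2\in\mathfrak a$ vanishing on no component of $D\cap V(h_1)$;
- homogeneous $h_3,\dots,h_s\in R_+$ such that $V(t,h_1,\dots,h_s)$ is the vertex.

Replace the $h_i$ by powers so that they have a common degree, and let $\tau$ be the power of $t$ of that degree. By (1.1)(d), $R$ is finite over the polynomial ring $k[h_1,\dots,h_s,\tau]$. We are thus in the situation of (2.2), and we keep its notation, including $h_0=h_1h_2$.

For $i=0,1,2$ the chart $X_{h_i}$ is disjoint from $W$, and its ring $B_i=\Gamma_{(h_i)}$ is contained in $C_i=R_{(h_i)}$. Let $\hat B_i$ be the completion along $Y$. A function in $B_i$ which vanishes on $Y$ pulls back to one which vanishes on $E$, and hence on $D$. So (1.3)(a) gives maps $Q(\hat B_i)\to Q(\hat C_i)$, compatible with restriction to the charts of index $0$.

Now let $\xi$ be a formal rational function of $X\setminus W$ along $Y\setminus W$. By (1.2) it defines compatible elements $\xi_i\in Q(\hat B_i)$. By (2.2), the image of $\xi_1$ in $Q(\hat C_1)$ lies in $K'$. We shall check in (2.6) that
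$$\bigcap_l(\tau/h_1)^l\,(\hat B_1\otimes_{B_1}C_1)=0. \tag{2.5.2}$$
Granting this, (1.3)(b) shows that $\xi$ coincides with some $\varphi\in K(X)$ along $Y\cap X_{h_1}$, an open set containing $u$ and $v$.

Since $K(X)$ is a field, it embeds in the ring of germs of formal rational functions at $u$. So $\varphi$ is determined by the germ of $\xi$ at $u$. Keeping $u$ fixed and varying $v$, we find that $\xi=\varphi$ along all of $Y\setminus W$. This proves the $\mathbf G_3$ property. Finally, a disconnection of $Y\setminus W$ would give a non-trivial idempotent in the field $K(X)$. Q.E.D.

**(2.6)** Here is the proof of (2.5.2). Drop the index $1$, and put $M=\hat B\otimes_BA[1/h]$. This is a noetherian bigraded ring with $M_{(0,0)}=\hat B$. By flatness,
$$\hat B\otimes_BC\ \subset\ \hat B\otimes_BR[1/h]=\bigoplus_{l\in\mathbb Z}(I^lM)\,t^{-l}.$$
An element of the last ring which is divisible by every power of $t$ has all its coefficients in $\bigcap_lI^lM$. By (1.1)(b), it therefore suffices to show that $\mathfrak p+IM\ne M$ for each associated prime $\mathfrak p$ of $M$.

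Choose a maximal ideal $\mathfrak m$ of $\hat B$ containing $\mathfrak p\cap\hat B$. By (1.1)(a) it corresponds to a point $w\in Y\cap X_h$, and $\operatorname{Spec}(M/\mathfrak mM)=\rho^{-1}(w)$. The ideal $\mathfrak p+\mathfrak mM$ is bihomogeneous by (1.1)(c). It is proper, because its piece of bidegree $(0,0)$ is $\mathfrak m$. So it defines a non-empty $G$-stable subset of $\rho^{-1}(w)$. By (2.3.1) this subset meets $E=V(I)$. Hence $\mathfrak p+IM\ne M$, as required.

**(2.7)** Now let $X$ be as in theorem (0.1), with reduced irreducible components $X_1,\dots,X_r$, and put $Y_i=Y\cap X_i$. Let $W\subset Y$ be closed of dimension $<d-n$. Since $\dim X_i\ge d+1$, lemma (2.4) shows that the components of $Y$ have dimension $\ge d-n+1$. Also $\dim W\le\dim X_i-n-2$. By (2.4) and (2.5), each $Y_i\setminus W$ is non-empty, connected, and $\mathbf G_3$ in $X_i\setminus W$.

Suppose that $Y\setminus W$ is the disjoint union of two non-empty open sets $U'$ and $U''$. Let $X'$ be the union of those $X_i$ with $Y_i\setminus W\subset U'$, and let $X''$ be the union of the others. Removing $X'\cap X''$ disconnects $X$, so $X'\cap X''$ has a component of dimension $\ge d$. By (2.4), this component meets $Y$ in dimension $\ge d-n>\dim W$. It therefore contains a point of $Y\setminus W$. That point lies in both $U'$ and $U''$, a contradiction. Hence $Y$ is $(d-n)$-connected.

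**(2.8)** It remains to prove the $\mathbf G_3$ property for $X$. Let $\operatorname{Spec}B$ be an affine open subset of $X\setminus W$, and let $\mathfrak p_i$ be the minimal primes of $B$. There are injections of $B$-modules $B/\mathfrak p_i\to B$ and $B\to\prod_iB/\mathfrak p_i$, and they stay injective after completion along $Y$. By the first, a non-zero-divisor of $\hat B$ remains one in $\hat B/\mathfrak p_i\hat B$. By the second, the resulting map $Q(\hat B)\to\prod_iQ(\hat B/\mathfrak p_i\hat B)$ is injective. Passing to sheaves, we see that the second arrow in
$$\prod_iK(X_i)=K(X\setminus W)\longrightarrow K\big(\widehat{X\setminus W}_{/Y\setminus W}\big)\longrightarrow\prod_iK\big(\widehat{X_i\setminus W}_{/Y_i\setminus W}\big)$$
is defined and injective. The composite is bijective by (2.7), so both arrows are bijective. This completes the proof of theorem (0.1). Q.E.D.

**Remark.** The argument also proves the form of Faltings' theorem used in [1]. Let $X\subset\mathbb P^n$ be closed and irreducible of dimension $m$, and let $Y$ be cut out on $X$ by $r$ linear forms. Take for $A=\Gamma$ the homogeneous coordinate ring of $X$, for $G$ the group $\mathbb G_m$, for $E$ the cone over $Y$, and for the $z_i$ the squares of the linear forms. Then $s=m+1$, and the inequality needed in (2.5.1) becomes $\dim W+1+r\le s-2$. So (2.5) and (2.6) show that $Y\setminus W$ is $\mathbf G_3$ in $X\setminus W$ whenever $W\subset Y$ is closed and $\dim W<m-r-1$.
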